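\documentclass[letterpaper,11pt]{article}
\usepackage{amssymb,amsmath,amsthm,fullpage,bm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}
\newcommand{\SPoA}{\mathit{SPoA}}
\newcommand{\SPoS}{\mathit{SPoS}}
\newcommand{\OPT}{\mathit{OPT}}
\newcommand{\cost}{\mathit{cost}}

\title{When Do Capacity Constraints Constrain Coalitions?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In a symmetric capacitated cost-sharing connection game, each of $n$ agents picks an $s$-$t$ path in a network with edge costs and capacities, and the users of an edge split its cost equally. Feldman and Geri proved that the strong price of anarchy (SPoA) is at most $H_n$ on series compositions of extension-parallel networks, at most $n$ on series-parallel networks, and unbounded in general. We extend these results to a classification of all networks. A directed network has finite SPoA if and only if it is a \emph{series of ladders}, a class strictly larger than the series-parallel one. On such a network the SPoA lies between $\min\{n,k\}$ and $\sum_{j=1}^n 1/\lceil j/k\rceil$, where $k$ is a simple topological parameter. The upper bound contains both earlier bounds, and for all $n\ge k$ it is optimal up to an additive $k$. It follows that we can identify exactly the networks that obey the $H_n$ bound, and that the SPoA of every family of networks is $\Theta(1)$, $\Theta(\log n)$, exactly $n$, or infinite. We also give nearly matching bounds on the strong price of stability, and classify undirected networks.
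\end{abstract}

\noindent\textbf{Keywords:} cost-sharing games, network design games, strong equilibrium, strong price of anarchy, capacities, network topology

\section{Introduction}
Cost-sharing connection games describe agents who build a network together. Each agent selects a path and pays an equal share of every edge on it. If agents can coordinate, the natural solution concept is the \emph{strong equilibrium} (SE), a profile in which no coalition has a deviation that benefits all its members. The \emph{strong price of anarchy} (SPoA) compares the cost of the worst SE with the optimal cost.

Without capacities, the SPoA is at most the harmonic number $H_n$ on every network \cite{Albers,EFM}. Feldman and Geri \cite{FG} found that with capacities it depends on the topology, even when all agents have the same source and sink. The bound $H_n$ survives on series compositions of extension-parallel (EP) networks, the worst case on series-parallel (SP) networks is $n$, and there is a non-SP network on which the SPoA is unbounded. These bounds are tight for the three classes, but they say little about a given network outside the first class. Two questions remain.

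\paragraph{Bounded efficiency loss.}
Which networks have a finite SPoA? One might expect exactly the SP networks, since this is the answer for Nash equilibria in undirected networks \cite{FR}. Consider, however, the Braess graph, with edges $(s,a)$, $(s,b)$, $(a,b)$, $(a,t)$, $(b,t)$. It is the smallest non-SP network, yet we show that its SPoA is at most $H_n$. This remains true if we double the edge $(a,b)$. If we double $(s,a)$ instead, the SPoA becomes infinite.

\paragraph{Between $H_n$ and $n$.}
What determines the loss when it is finite? The SP example of \cite{FG} with ratio $n$ consists of a \emph{necklace} of $n$ pairs of parallel edges in series, together with an edge that bypasses the necklace. We show that the length of the longest bypassed necklace determines the SPoA of every such network up to a logarithmic factor.

\subsection{Our Results}

\paragraph{Bounded efficiency loss.}
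A \emph{ladder} consists of a path leaving $s$, a path entering $t$, and non-crossing SP rungs directed from the first path to the second. We prove that a directed network has finite SPoA if and only if it is a series composition of ladders and single edges (an \emph{SL network}). On every other network, two agents suffice for an unbounded ratio (Theorem~\ref{thm:char}).

\paragraph{Between $H_n$ and $n$.}
Let $k$ be the length of the longest necklace inside a rung, and put
\[
H_{n,k}=\sum_{j=1}^{n}\frac{1}{\lceil j/k\rceil}.
\]
Thus $H_{n,1}=H_n$, $H_{n,k}=n$ for $k\ge n$, and $H_{n,k}=k\ln(n/k)+O(k)$ for $k\le n$. We prove that $\min\{n,k\}\le\SPoA\le H_{n,k}$ on every SL network (Theorem~\ref{thm:main}), and that for all $k\le n$ some SP network has $\SPoA>H_{n,k}-k$ (Theorem~\ref{thm:tight}). Table~\ref{tab} compares this with \cite{FG}. We also give bounds in terms of the cycle rank $\mu$. They show that the SPoA of each individual network is $\Theta(\min\{\mu,\log n\})$ whenever $k$ is bounded. It follows that only four growth rates occur for families of networks (Corollary~\ref{cor:families}).

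Our bounds are not exact everywhere. For $1<k<n$ we determine the worst case only up to an additive $k$, and for an individual network our bounds may differ by a factor of $O(\min\{k,\log n\})$.

\begin{table}
\centering
\begin{tabular}{|l|c|c|}
\hline
\textbf{Networks} & \textbf{Feldman and Geri \cite{FG}} & \textbf{This paper}\\
\hline
SL, $k=1$ & $H_n$, for SP networks & $H_n$\\
SL, $1<k<n$ & at most $n$, for SP networks & $k\ln(n/k)+O(k)$\\
SL, $k\ge n$ & $n$, for SP networks & $n$, on every network\\
not SL & unbounded, on examples & unbounded, on every network\\
\hline
\end{tabular}
\caption{The worst-case SPoA in directed networks.\label{tab}}
\end{table}

\paragraph{Extensions.}
The best SE can be almost as bad as the worst. The strong price of stability (SPoS) also reaches $k\ln(n/k)-O(k)$ for $k\ge2$, and on SP networks its worst case is exactly $n$ for $n\ge3$, where \cite{FG} had a lower bound of $2n/3$. An undirected network has finite SPoA if and only if it is a series composition of SP networks and subdivided Braess graphs.

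\subsection{Related Work}
Fair cost-sharing connection games were introduced by Anshelevich et al.\ \cite{ADK}, strong equilibria by Aumann \cite{Aumann}, and the SPoA by Andelman et al.\ \cite{AFM}. The $H_n$ bound of Epstein et al.\ \cite{EFM} and Albers \cite{Albers} lets a coalition move to the optimum and repeatedly removes a member who does not gain. Our upper bounds use this argument too. The difficulty is to find coalitions for which all the required deviations are feasible.

Capacities were introduced by Feldman and Ron \cite{FR}, who proved that an undirected network has bounded price of anarchy (PoA) if and only if it is SP. Erlebach and Radoja \cite{ER} continued this work. Hanaka et al.\ \cite{HHO} studied more general sharing functions, and gave a directed acyclic network with unbounded PoA. These papers concern Nash equilibria. The closest work to ours is \cite{FG}, which also characterizes the networks on which a SE always exists. Our lower bounds build on three of its examples: the bypassed necklace, the game with no SE, and the game in which one agent blocks all the cheap paths of another.

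The connection between the Braess graph and greedy routing that blocks further flow is well known \cite{BBT,CGS}. The Braess graph is also the forbidden subnetwork for SP networks \cite{Milchtaich,HM,CDH}, which is the one external result that our proofs need.

\section{Model and Preliminaries}
\subsection{Symmetric Capacitated Cost-Sharing Games}
A \emph{network} is a directed multigraph $G=(V,E)$ with a source $s$ and a sink $t\ne s$, in which every node and edge lies on an $s$-$t$ path. Paths are simple, and $W[u,v]$ denotes the subpath of $W$ from $u$ to $v$. A \emph{game} on $G$ specifies the number $n$ of agents and, for each edge $e$, a cost $p_e\ge0$ and an integer capacity $c_e\ge 0$.

A profile $\bm{s}$ assigns an $s$-$t$ path to each agent. The \emph{load} $x_e(\bm{s})$ is the number of agents using $e$, and $\bm{s}$ is \emph{feasible} if no load exceeds the capacity. We consider only games that have a feasible profile. In a feasible profile an agent pays $p_e/x_e(\bm{s})$ for each edge $e$ of her path. The social cost $\cost(\bm{s})$ is the total cost of the edges in use, and $\OPT$ is its minimum over feasible profiles. A feasible profile is a SE if no nonempty coalition can change its paths so that the profile stays feasible and every member pays strictly less.

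We write $\SPoA(G,n)$ for the least $\rho\ge1$ such that $\cost(\bm{s})\le\rho\cdot\OPT$ for every SE $\bm{s}$ of every $n$-agent game on $G$, and set $\SPoA(G,n)=\infty$ if there is no such $\rho$. We define $\SPoS(G,n)$ in the same way, using the cheapest SE of each game that has one. All our examples have $\OPT>0$.

\subsection{Graph Theoretic Preliminaries}
The series composition $G_1\to G_2$ identifies the sink of $G_1$ with the source of $G_2$. The parallel composition $G_1\parallel G_2$ identifies the two sources and the two sinks. SP networks are built from single edges by these operations. EP networks are built in the same way, except that one operand of every series composition must be a single edge. For SP networks define
\[
w(e)=0,\qquad w(G_1\to G_2)=w(G_1)+w(G_2),\qquad w(G_1\parallel G_2)=\max\{1,w(G_1),w(G_2)\}.
\]
By induction, $w(G)=0$ exactly for paths, and $w(G)\le1$ exactly for EP networks. Also, if $w(G)\ge j$ then $G$ has a subnetwork that is a series composition of paths and $j$ \emph{beads}, where a bead is a parallel composition of two paths.

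\begin{definition}
A \emph{ladder} consists of two node-disjoint paths $A$ and $B$, the \emph{rails}, and $m\ge2$ SP networks $R_1,\dots,R_m$, the \emph{rungs}. The source $a_j$ of $R_j$ lies on $A$ and its sink $b_j$ lies on $B$. Apart from these nodes, the rungs are disjoint from each other and from the rails. The rail $A$ starts at $s$, visits $a_1,\dots,a_m$ in this order, and ends at $a_m$. The rail $B$ starts at $b_1$, visits $b_1,\dots,b_m$ in this order, and ends at $t$. Consecutive $a_j$'s or $b_j$'s may coincide, and a rail may be a single node.
\end{definition}

\begin{definition}
An \emph{SL network} $G$ is a series composition of ladders and single edges. Fix such a representation. The \emph{necklace number} $k(G)$ is the maximum of $1$ and the values $w(R)$ over all rungs $R$. The \emph{cycle rank} $\mu(G)$ is the maximum of $1$ and the values $|E|-|V|+1$ over the ladders.
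\end{definition}

A parallel composition of SP networks is a ladder with one-node rails, so every SP network is SL. The Braess graph is a ladder with rails $(s,a)$, $(b,t)$ and rungs $(s,b)$, $(a,b)$, $(a,t)$.

A \emph{Braess subnetwork} of $G$ consists of distinct nodes $s',a,b,t'$ and seven paths that meet only at their prescribed endpoints: five \emph{branches} $s'a$, $s'b$, $ab$, $at'$, $bt'$, and two possibly trivial \emph{tails} from $s$ to $s'$ and from $t'$ to $t$.

\begin{lemma}[\cite{HM,CDH}; \cite{Milchtaich} for undirected networks]\label{lem:braess}
A network is SP if and only if it has no Braess subnetwork.
\end{lemma}

The next observation is essentially in \cite{FG}.

\begin{lemma}\label{lem:series}
$\SPoA(G_1\to G_2,n)=\max\{\SPoA(G_1,n),\SPoA(G_2,n)\}$.
\end{lemma}
\begin{proof}
A SE induces a SE in each factor, since a coalition may deviate in one factor only. Both its cost and the optimal cost are sums over the factors. For the reverse inequality, give all edges of one factor cost $0$ and capacity $n$.
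\end{proof}

\section{Networks with Bounded Efficiency Loss}

\begin{theorem}\label{thm:char}
Let $n\ge2$. Then $\SPoA(G,n)$ is finite if and only if $G$ is an SL network.
\end{theorem}

The ``if'' direction is part of Theorem~\ref{thm:main} below. For the other direction we isolate a configuration that makes the SPoA infinite (Lemma~\ref{lem:trap}), and show that every non-SL network contains it (Lemma~\ref{lem:structure}). A set of edges is a \emph{cut} of a network if it meets every $s$-$t$ path, and hence every $s$-$t$ walk.

\begin{definition}
A \emph{trap} in $G$ consists of $s$-$t$ paths $W_0,W_1,W_2$ and a set $S$ of edges of $W_0$, such that no edge of $S$ lies on both $W_1$ and $W_2$, and $S$ is a cut of $W_0\cup W_1\cup W_2$ but not of $G$.
\end{definition}

\begin{lemma}\label{lem:trap}
If $G$ has a trap, then $\SPoA(G,n)=\infty$ for every $n\ge2$.
\end{lemma}
\begin{proof}
Give the edges of $S$ capacity $n-1$ and all others capacity $n$. The edges of $W_0$ cost $0$, the remaining edges of $W_1\cup W_2$ cost $\epsilon$, and all other edges cost $1$. Let $n-1$ agents use $W_0$, and let the last agent use a cheapest path that avoids $S$. The former pay nothing and so join no coalition, and the latter cannot improve alone. This is a SE of cost at least $1$. Sending one agent on $W_1$, one on $W_2$ and the rest on $W_0$ is feasible, while sending everyone on $W_0$ is not. Hence $0<\OPT\le\epsilon|E|$.
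\end{proof}

\begin{lemma}\label{lem:structure}
A network with no trap is an SL network.
\end{lemma}
\begin{proof}
Let $G$ have no trap. Considering the three $s$-$t$ paths of a Braess subnetwork, we obtain:
\begin{quote}
$(\star)$ In every Braess subnetwork, any edge of the branch $s'a$ and any edge of the branch $bt'$ together form a cut of $G$.
\end{quote}
If an inner node lies on all $s$-$t$ paths, then $G$ is a series composition at that node. Indeed, another node that precedes it on one path and follows it on a second would give a walk avoiding it. A trap in a factor extends to $G$, so we may assume that there is no such inner node. If $G$ is SP, it is then an edge or a parallel composition, and we are done. Assume that $G$ is not SP. We show that it is a ladder. Reversing all edges and exchanging $s$ with $t$ preserves our assumptions, which we use as a symmetry.

\emph{Step 1: the tails.} Take a Braess subnetwork whose tails have minimum total length, and suppose that $s'\neq s$. Some $s$-$t$ path avoids $s'$. It has a subpath, internally disjoint from the subnetwork, from a node $u\ne s'$ of the first tail to a node $v$ of the subnetwork outside that tail. If $v$ lies on $s'a$, on $at'$ or on the second tail, we obtain an $s$-$t$ path that avoids the first edge of $s'a$ and all of $bt'$, contrary to $(\star)$. Otherwise we obtain a Braess subnetwork with $u$ in the role of $s'$: keep $b$ if $v$ is an inner node of $s'b$, and use $v$ in the role of $b$ if $v$ lies on $ab$ or $bt'$. This contradicts minimality. So $s'=s$, and by symmetry $t'=t$.

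Let $U$ be the path formed by the branches $sa$ and $at$, and $L$ the path formed by $sb$ and $bt$. A \emph{link} is a path from an inner node of $U$ to an inner node of $L$ that is otherwise disjoint from $U\cup L$. At least one link exists, and each link forms a Braess subnetwork with $U$ and $L$. Let $a^*$ be the last node of $U$ at which a link starts, and $b^*$ the first node of $L$ at which a link ends. Put $A=U[s,a^*]$ and $B=L[b^*,t]$. Let $\omega$ be the last edge of $L$. By $(\star)$, $\{e,\omega\}$ is a cut for each edge $e$ of $A$.

\emph{Step 2: the rails.} Let $e$ be the edge of $A$ that enters a node $u$. No other edge enters $u$, since we could follow an $s$-$t$ path through that edge up to $u$ and continue along $U$, avoiding both $e$ and $\omega$. By symmetry, no edge outside $B$ leaves a node of $B$. Hence every $s$-$t$ path consists of a prefix $A[s,u]$, a \emph{middle} with no inner node in $A\cup B$, and a suffix $B[v,t]$. We call $(u,v)$ the \emph{type} of the path and of its middle. The types of $U$ and $L$ are $(a^*,t)$ and $(s,b^*)$.

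\emph{Step 3: middles of different types are internally disjoint.} Suppose that middles $M$ and $M'$ of types $(u,v)\neq(u',v')$ share an inner node. By symmetry we may assume that $u$ strictly precedes $u'$. Let $z$ be the first inner node of $M'$ that lies on $M$. Let $e_1$ be the edge of $A$ entering $u'$, and $e_2$ the edge of $M$ leaving $z$.

No inner node of $M$ lies on $U$. Such a node would come after $a^*$, and following $A[s,u]$, then $M$, then $U$ would avoid $e_1$ and $\omega$. Also $z\notin L$, since otherwise $M'[u',z]$ would contain a link ending before $b^*$. Consider
\[
W_0=A[s,u']\,M'[u',z]\,M[z,v]\,B[v,t],\qquad W_1=U,\qquad W_2=A[s,u]\,M\,B[v,t].
\]
The path $W_0$ contains $e_1$ and $e_2$, while $W_1$ avoids $e_2$ and $W_2$ avoids $e_1$. Take the nodes of $A$ before $u'$ together with the nodes of $M[u,z]$. In $W_0\cup W_1\cup W_2$, only $e_1$ and $e_2$ leave this set, so they form a cut of that union. But $L$ avoids both edges. This is a trap, a contradiction.

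\emph{Step 4: types do not cross.} Suppose that there are types $(u,v)$ and $(u',v')$ with $u$ strictly before $u'$ and $v'$ strictly before $v$. Then $u'\ne s$ and $v'\ne t$, so by Step 3 a middle of type $(u',v')$ is a link. By $(\star)$, the edge of $A$ entering $u'$ and the edge of $B$ leaving $v'$ form a cut. A path of type $(u,v)$ avoids both, a contradiction.

\emph{Step 5: the rungs.} The middles of type $(u,v)$ together form a network with source $u$ and sink $v$. If it is not SP, it has a Braess subnetwork, which extends along the rails to one of $G$. A path of another type avoids all five branches, contrary to $(\star)$. So these networks are SP, and by Steps 2--4 they are the rungs of a ladder with rails $A$ and $B$.
\end{proof}

\section{Strong Price of Anarchy}

\begin{theorem}\label{thm:main}
Let $G$ be an SL network, $k=k(G)$ and $\mu=\mu(G)$. For every $n$,
\[
\max\Bigl\{\min\{n,k\},\ \tfrac18\min\{\mu,\log_2 n\}\Bigr\}\ \le\ \SPoA(G,n)\ \le\ \min\Bigl\{H_{n,k},\ 1+8\mu\bigl(1+\ln(k+2)\bigr)\Bigr\}.
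\]
\end{theorem}

\begin{theorem}\label{thm:tight}
For all $1\le k\le n$ there is an SP network $G$ with $k(G)=k$ and $\SPoA(G,n)>H_{n,k}-k$.
\end{theorem}

Since this network also has SPoA at least $k$, the bound $H_{n,k}$ is always within a factor of $2$ of the worst case, and it is asymptotically exact as $n/k\to\infty$. Theorems~\ref{thm:char} and~\ref{thm:main} have two immediate consequences.

\begin{corollary}
For every network $G$ the following are equivalent: (i) $\SPoA(G,n)\le H_n$ for all $n$; (ii) $\SPoA(G,2)<2$; (iii) $G$ is an SL network whose rungs are EP. Moreover, if $G$ is SL then $k(G)$ is the largest $n$ with $\SPoA(G,n)=n$, so it does not depend on the representation.
\end{corollary}

\begin{corollary}\label{cor:families}
Let $\mathcal G$ be a nonempty family of networks. For $n\ge2$, the function $\sup_{G\in\mathcal G}\SPoA(G,n)$ is
\begin{enumerate}
\item infinite, if some member is not SL;
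\item exactly $n$, if all members are SL and $k(G)$ is unbounded;
\item $\Theta(\log n)$, if all members are SL, $k(G)$ is bounded and $\mu(G)$ is unbounded;
\item $\Theta(1)$, if all members are SL and both parameters are bounded.
\end{enumerate}
\end{corollary}

By Lemma~\ref{lem:series}, it suffices to prove Theorem~\ref{thm:main} for a single ladder. For the upper bounds, we split the difference between a SE and an optimum into local reroutings. Each rerouting offers one new route, for which up to $k$ agents compete. We then sort the agents' requests for these routes into classes within which every subcoalition can deviate.

\subsection{Exchanges and Requests}
Fix a game on a ladder $G$, a SE $\bm{s}$ and an optimal profile $\bm{s}^*$, with loads $x_e$ and $x^*_e$. Put $\delta=x^*-x$. An edge is \emph{live} if $x^*_e>0$ and \emph{dead} otherwise. The live edges cost $\OPT$ in total, so our task is to bound the cost of the dead edges used by $\bm{s}$.

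Form a tree whose root is $G$, whose children are the rungs, and which continues below each rung with a binary construction tree of that rung. We call its nodes \emph{parts} and identify them with subnetworks. The leaves are the non-rail edges. A part is \emph{branching} if it is the root or a parallel composition. An $s$-$t$ path that uses an edge of a part $Y$ \emph{crosses} $Y$ from its source to its sink. Let $x(Y)$ and $x^*(Y)$ count the agents crossing $Y$ in the two profiles, and let $\delta(Y)=x^*(Y)-x(Y)$. Each of these quantities is the same for a series composition and its children, and for a branching part it is the sum over the children.

\begin{definition}
An \emph{exchange} consists of a branching part $P$, its \emph{span}, and two paths $Q^-,Q^+$ from the source of $P$ to its sink, such that:
\begin{enumerate}
\item among the parts properly inside $P$, those crossed by $Q^-$ have $\delta<0$ and those crossed by $Q^+$ have $\delta>0$;
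\item $\delta_e<0$ for $e\in Q^-\setminus Q^+$, and $\delta_e>0$ for $e\in Q^+\setminus Q^-$.
\end{enumerate}
The two paths cross different children of $P$, which we denote by $P^-$ and $P^+$. The exchange \emph{passes through} the parts that are properly inside $P$ and crossed by $Q^-$.
\end{definition}

The paths $Q^\pm$ can share only rail edges, and only when $P$ is the root. The next lemma refines the usual decomposition of a circulation into cycles. We write $\chi(Q)$ for the indicator vector of the edges of $Q$.

\begin{lemma}\label{lem:exchange}
There is a list of exchanges, at most $\mu$ of them distinct, such that $\delta=\sum\bigl(\chi(Q^+)-\chi(Q^-)\bigr)$, where the sum is over the entries of the list.
\end{lemma}
\begin{proof}
We subtract exchanges from a remainder $d$, initially $\delta$. The remainder is an integer circulation (of arbitrary signs), and $d(Y)$ denotes the net amount that it sends across $Y$. We maintain that on each part and each rail edge, $d$ lies between $0$ and $\delta$. Let $D_j=d(R_1)+\dots+d(R_j)$, so that $D_0=D_m=0$. By conservation, an edge of $B$ between $b_j$ and $b_{j+1}$ carries $D_j$, an edge of $A$ between $a_j$ and $a_{j+1}$ carries $-D_j$, and all other rail edges carry $0$.

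Suppose that $d\neq0$. Then $d$ is nonzero on some leaf. As it vanishes on the root, some part $P$ has $d(P)=0$ and a child on which $d\ne0$. This part is branching. If $P$ is a parallel composition, its two children have opposite signs, and we select them. If $P$ is the root, select the first rung $R_j$ with $d(R_j)\ne0$ and the first later rung $R_l$ of the opposite sign. Then $D_j,\dots,D_{l-1}$ have the sign of $d(R_j)$. Hence a rail edge that serves only one of these two rungs has the sign of that rung.

From each selected child, descend into both children of every series composition, and into a child of the same sign of every parallel composition. Adding the rail edges if $P$ is the root, we obtain the paths $Q^\pm$ of an exchange. Subtracting it moves $d$ one unit towards $0$ on every part and rail edge where $d$ changes. Subtract it repeatedly until one of these values reaches $0$, and then start a new phase.

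A value that is $0$ stays $0$. So in each phase the space of circulations that vanish on all the parts and rail edges where $d$ vanishes becomes strictly smaller. The space of all circulations has dimension $\mu$, so there are at most $\mu$ phases.
\end{proof}

By the sign conditions, an edge $e$ lies in $Q^+\setminus Q^-$ for exactly $\max\{\delta_e,0\}$ entries, and exactly $|\delta(Y)|$ entries pass through a part $Y$ with $\delta(Y)<0$.

A \emph{dead part} is a maximal part $X$ with $x^*(X)=0$. Its parent is branching. Order the dead parts by letting $X\prec X'$ if their lowest common ancestor is a series composition with $X$ in its first child and $X'$ in its second. This is a partial order, and distinct dead parts crossed by one path are comparable.

\begin{lemma}\label{lem:chain}
Every chain of dead parts has at most $k$ members.
\end{lemma}
\begin{proof}
We show by induction that inside a non-root part $Y$ with $x^*(Y)>0$, a chain has at most $w(Y)$ members. This is clear for an edge and for a series composition. In a parallel composition, the chain lies in one child, which is either a dead part itself or covered by the induction hypothesis. Likewise, every chain in $G$ lies in one rung.
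\end{proof}

Define the \emph{color} of a dead part as the length of the longest chain ending at it. There are at most $k$ colors, and comparable dead parts have different colors.

Exactly $x(X)$ entries of the list pass through a dead part $X$. Match them bijectively with the agents who cross $X$ in $\bm{s}$. Each resulting triple (agent, dead part, entry) is a \emph{request}, and it has the color of its dead part and the span of its entry. To \emph{carry out} a request, the agent replaces her subpath in $P$ by $Q^+$. She crossed $P^-$ before, and if $P$ is the root she used the same rail edges as $Q^-$. So she \emph{joins} the edges of $Q^+\setminus Q^-$, she \emph{leaves} her edges in $P^-$ and the rail edges of $Q^-\setminus Q^+$, and she \emph{keeps} the rest of her path.

\begin{lemma}\label{lem:requests}
\begin{enumerate}
\item[(a)] After a request is carried out, all edges of $Q^+$ and all rail edges of the agent are live. In particular, she leaves all her dead edges in $P$.
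\item[(b)] Requests of one color have distinct agents, and carrying out any set of them gives a feasible profile.
\end{enumerate}
\end{lemma}
\begin{proof}
The non-rail edges of $Q^+$ have $\delta>0$, so they are live. Thus $\bm{s}^*$ uses the rung containing $P^+$, and with it the rail edges that serve this rung. This proves (a). Two requests with the same agent or the same entry have comparable dead parts, and hence different colors. So among the requests of one color, at most $\max\{\delta_e,0\}$ join $e$, and its load is at most $\max\{x_e,x^*_e\}\le c_e$.
\end{proof}

\subsection{The Bound $H_{n,k}$}
\begin{proof}[Proof of the first upper bound in Theorem~\ref{thm:main}]
Any two spans are nested or edge-disjoint. For each agent, \emph{retain} one request for each maximal span among her requests, and discard the others. Her retained spans are edge-disjoint. They contain all her dead edges: a dead non-rail edge lies in a dead part, and if she uses a dead rail edge then her rung is a dead part, whose requests have the root as their span. By Lemma~\ref{lem:requests}(a), she leaves each of her dead edges in exactly one retained request.

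The \emph{level} of a part is the number of parts with $\delta<0$ among itself and its ancestors. Rail edges have level $0$, and a request has the level of its span. By the definition of an exchange, every edge joined by a request has the level of that request. A \emph{class} consists of all retained requests with a given color and a given level.

\begin{claim}\label{cl:class}
Suppose that a request of a class leaves an edge $e$. Then no request of the class joins $e$, and if an agent of the class keeps $e$, then $e$ is a live rail edge.
\end{claim}
\begin{proof}
If $e$ is a rail edge, then $\delta_e<0$, so it is never joined, and it is live if it is kept by Lemma~\ref{lem:requests}(a). Otherwise let $P$ be the span of the request that leaves $e$. Then $e$ lies in $P^-$, whose level exceeds that of the class, so no request of the class joins $e$.

Consider another request of the class, with span $P'$, whose agent uses $e$ in $\bm{s}$. She crosses both $P'$ and $P^-$. If these parts are not nested, their lowest common ancestor is a series composition. The dead parts of the two requests are then comparable, although they have the same color. Also $P'\subseteq P^-$ is impossible, as the level of $P'$ would be too high. So $P'$ contains $P^-$, and the agent leaves $e$.
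\end{proof}

Fix a class, and let $J_e$ and $L_e$ be the numbers of its requests that join and leave $e$. Carry out a nonempty subset $C$ of the class, and let $J_e(C)$ be the number of requests in $C$ that join $e$. The resulting profile is feasible. By Claim~\ref{cl:class}, a joined edge has load $x_e+J_e(C)$, and a kept edge has load at least $x_e-L_e\ge1$. Since $\bm{s}$ is a SE, the agent of some request in $C$ does not gain. For this request,
\begin{equation}\label{eq:one}
\sum_{e\text{ left}}\frac{p_e}{x_e}\ \le\ \sum_{e\text{ joined}}\frac{p_e}{x_e+J_e(C)}+\sum_{e\text{ kept}}\Bigl(\frac{p_e}{x_e-L_e}-\frac{p_e}{x_e}\Bigr).
\end{equation}
Start with the whole class, remove this request from $C$, and repeat until $C$ is empty. Now add up the inequalities \eqref{eq:one}. An edge $e$ with $x_e>0$ contributes $p_eL_e/x_e$ to the left-hand side. At most $x_e-L_e$ agents keep it, so its total contribution to the last sum is at most
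\[
(x_e-L_e)\Bigl(\frac{p_e}{x_e-L_e}-\frac{p_e}{x_e}\Bigr)=\frac{p_eL_e}{x_e}.
\]
If $e$ is dead, its contribution to the last sum is $0$ by Claim~\ref{cl:class}. Cancelling the terms of the live edges, we get
\[
\sum_{e\text{ dead},\,x_e>0}\frac{p_eL_e}{x_e}\ \le\ \sum_{e\text{ live}}p_e\bigl(H_{x_e+J_e}-H_{x_e}\bigr),
\]
where $H_0=0$.

Sum this over all classes. The left-hand side becomes the total cost of the dead edges used by $\bm{s}$. A live edge $e$ is joined only in the $k$ classes of its own level, say by $J_{e,1},\dots,J_{e,k}$ requests. An agent who joins $e$ does not use it in $\bm{s}$, and joins it in only one retained request. Hence $x_e+\sum_iJ_{e,i}\le n$. The cost of $e$ in $\bm{s}$ itself is at most $p_eH_{x_e}$, so
\[
\cost(\bm{s})\le\sum_{e\text{ live}}p_e\bigl(H_{x_e+J_{e,1}}+H_{J_{e,2}}+\dots+H_{J_{e,k}}\bigr).
\]
The bracket is a sum of at most $n$ terms of the form $1/j$, in which each $j$ occurs at most $k$ times. It is therefore at most $H_{n,k}$.
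\end{proof}

\begin{remark}
If each retained request forms a class of its own, the proof uses only unilateral deviations and gives the bound $n$. Together with Lemmas~\ref{lem:trap} and~\ref{lem:structure}, this shows that the SL networks are also exactly the directed networks with bounded PoA.
\end{remark}

\subsection{A Bound Independent of the Number of Agents}
\begin{proof}[Proof of the second upper bound in Theorem~\ref{thm:main}]
Here we use all requests. The \emph{value} of a request with dead part $X$ is what its agent pays in $\bm{s}$ for the edges of $X$, plus, if $X$ is a rung, what she pays for dead rail edges. The values add up to the cost of the dead edges used by $\bm{s}$. They depend on the agent and on $X$, but not on the matching with the entries, which we are still free to choose.

We first group the requests by value. Call a child of a branching part an \emph{arm}. If the rungs contain $h$ parallel compositions, then $\mu=m-1+h$, and there are $m+2h\le2\mu$ arms. Every non-rail edge has the same users as the lowest arm containing it. So if $X$ contains $\beta$ arms, itself included, then the values of its requests are subset sums of $\beta$ fixed numbers $0\le y_1\le\dots\le y_\beta$. Given a positive subset sum $\sigma$, let $j$ be minimal with $\sigma\le y_1+\dots+y_j$. Then $\sigma>y_1+\dots+y_{j-1}$, which forces $\sigma\ge y_j$, and so $2\sigma>y_1+\dots+y_j$. Hence the requests of $X$ with positive value fall into at most $\beta$ \emph{groups}, each with values in an interval $(\lambda,2\lambda]$. There are at most $2\mu$ groups overall.

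For each $X$, list the agents group by group, list the entries passing through $X$ with equal exchanges next to each other, and match the two lists in order. Let $\tau_g$ be the number of distinct exchanges in group $g$. The sum of $\tau_g-1$ over the groups of $X$ is at most the number of distinct exchanges passing through $X$. By Lemmas~\ref{lem:exchange} and~\ref{lem:chain},
\begin{equation}\label{eq:tau}
\sum_g(\tau_g-1)\le k\mu .
\end{equation}

Next we show that a group with $N$ requests and $\tau$ distinct exchanges has total value at most $4(1+\ln2\tau)\OPT$. Call the requests of the group with the same exchange a \emph{bundle}. Discard the bundles of size less than $N/(2\tau)$, so that at least $N/2$ requests remain. Fix a span $P$, and carry out any nonempty set of remaining bundles with this span. This is feasible by Lemma~\ref{lem:requests}(b), and it changes no load outside $P$. Some agent does not gain. She paid more than $\lambda$ inside $P$, so
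\[
\lambda\le\sum_{e\in Q^+}\frac{p_e}{z_e},
\]
where $Q^+$ belongs to her bundle and $z_e$ is the number of requests being carried out whose new subpath contains $e$. Multiply this inequality by the size of her bundle, remove the bundle, and repeat. As the bundles that use $e$ are removed, $z_e$ takes values $N\ge z^{(1)}>\dots>z^{(r)}\ge N/(2\tau)$. The total coefficient of $p_e$ is
\[
1+\sum_{j<r}\frac{z^{(j)}-z^{(j+1)}}{z^{(j)}}\ \le\ 1+\ln\frac{z^{(1)}}{z^{(r)}}\ \le\ 1+\ln 2\tau .
\]
All spans in the group are ancestors of $X$, and $Q^+$ avoids the child of its span that contains $X$. So different spans involve disjoint sets of edges, all of them live. Summing over the spans gives $\lambda N/2\le(1+\ln2\tau)\OPT$. The value of the group is at most $2\lambda N$, which proves the assertion.

Add dummy groups with $\tau_g=1$ until there are exactly $2\mu$ groups. By \eqref{eq:tau}, the average of $2\tau_g$ is at most $k+2$. By concavity, the total value is at most $8\mu(1+\ln(k+2))\OPT$. The live edges add at most $\OPT$.
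\end{proof}

\subsection{Lower Bounds}
\begin{lemma}\label{lem:saturated}
Consider a profile on an SP network $G_1\parallel G_2$ in which all agents use $G_1$ and every edge of $G_1$ is used to capacity. Then every profitable deviation sends some agent to $G_2$.
\end{lemma}
\begin{proof}
Otherwise the old loads minus the new loads form a nonnegative circulation in an acyclic graph. So no load changes, and neither does the total payment of the coalition.
\end{proof}

\begin{proof}[Proof of the lower bounds in Theorem~\ref{thm:main}]
Give the rail edges cost $0$ and capacity $n$. The game is then equivalent to one on the parallel composition of the rungs. Unless stated otherwise, edges cost $0$, and their capacity equals their load in the profile that we describe.

For the first bound we adapt the necklace example of \cite{FG}. We may assume that $k\ge2$. Let $j=\min\{n,k\}$, and choose a subnetwork with $j$ beads in a rung. In each bead, one side costs $1$ and the other is free. All agents use this subnetwork, and agent $i\le j$ is the only user of the costly side of bead $i$. A path in another rung gets cost $1$ and capacity $1$. Nobody pays more than $1$, so by Lemma~\ref{lem:saturated} this is a SE, of cost $j$. Sending one agent through the other rung and the rest on the free sides costs $1$.

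For the second bound, write the parallel composition of the rungs as $G_1\parallel G_2$, with cycle ranks $\mu_1\ge\mu_2$. Since $\mu=\mu_1+\mu_2+1$, we have $\mu_1+1\ge\mu/2$. The network $G_1$ has paths $T_1,\dots,T_{\mu_1+1}$ such that each $T_j$ contains an edge $f_j$ that lies on no earlier path. This follows by induction: concatenate the two lists for a parallel composition, and vary one factor at a time for a series composition.

Let $\ell=\min\{\mu_1+1,\lfloor\log_2(n+1)\rfloor\}\ge\frac12\min\{\mu,\log_2n\}$. For $2\le j\le\ell$, put $n_j=2^{\ell-j}$ agents on $T_j$, and put the remaining $n_1\ge2^{\ell-1}$ agents on $T_1$. The edges $f_1,\dots,f_\ell$ cost $1$ each. One path in $G_2$ gets cost $4$ and capacity $n$. An agent on $T_j$ pays at most $\sum_{i\le j}1/n_i\le2/n_j$. Suppose that some agents move to $G_2$, and let $T_j$ be the first path from which one of them comes. Then at most $2n_j$ agents move, so each pays at least $2/n_j$, and the agent from $T_j$ does not gain. By Lemma~\ref{lem:saturated} we have a SE of cost $\ell$, while $\OPT\le4$.
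\end{proof}

To prove Theorem~\ref{thm:tight} we need a cheap bypass that no coalition wants to enter. A single shared edge will not do, since its price falls as the coalition grows. We use instead a bypass in which the agent who travels farthest always pays at least $1$. Its edge costs are the classical Adams--Bashforth coefficients $1,\frac12,\frac5{12},\frac38,\dots$

\begin{lemma}\label{lem:gamma}
There are positive numbers $\gamma_1,\gamma_2,\dots$ such that $\sum_{i=1}^{j}\gamma_i/(j-i+1)=1$ for all $j\ge1$. The sums $\Gamma_r=\gamma_1+\dots+\gamma_r$ satisfy $n/\Gamma_{\lceil n/k\rceil}>H_{n,k}-k$ for all $1\le k\le n$.
\end{lemma}
\begin{proof}
Let $\gamma_1=1$ and $\gamma_{i+1}=\frac1{i!}\int_0^1y(y+1)\cdots(y+i-1)\,dy$. The sequence is positive and decreasing, and
\[
\sum_{i\ge0}\gamma_{i+1}z^i=\int_0^1(1-z)^{-y}\,dy=\frac{z}{-(1-z)\ln(1-z)}.
\]
Multiplying by $\sum_{i\ge0}z^i/(i+1)=-\ln(1-z)/z$ gives $1/(1-z)$, which proves the identities. Sum them over $j\le r$ and apply Chebyshev's sum inequality to two decreasing sequences:
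\[
r=\sum_{i=1}^r\gamma_iH_{r-i+1}\ \ge\ \frac{\Gamma_r}{r}\sum_{j=1}^rH_j=\Gamma_r\Bigl(\bigl(1+\tfrac1r\bigr)H_r-1\Bigr).
\]
Take $r=\lceil n/k\rceil$ and write $n=k(r-\theta)$ with $0\le\theta<1$. Then $H_{n,k}=k(H_r-\theta/r)$, so
\begin{align*}
\frac1k\Bigl(\frac{n}{\Gamma_r}-H_{n,k}+k\Bigr)&\ge\Bigl(1-\frac\theta r\Bigr)\Bigl(\bigl(1+\tfrac1r\bigr)H_r-1\Bigr)-H_r+\frac\theta r+1\\
&=\frac{(1-\theta)H_r}{r}+\frac{\theta(2r-H_r)}{r^2}>0.\qedhere
\end{align*}
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:tight}]
Let $r=\lceil n/k\rceil$, and split the agents into $k$ teams of sizes $n_1,\dots,n_k\le r$. The \emph{necklace} is a series composition of $k$ pairs of parallel edges. In the $j$-th pair, one edge has cost $n_j$ and capacity $n_j$, and the other has cost $0$ and capacity $n-n_j$. The \emph{comb} has a spine $s=v_0,v_1,\dots,v_r$, in which $(v_{i-1},v_i)$ has cost $\gamma_i$ and capacity $r$, and it has exits $(v_i,t)$, $1\le i\le r$, of cost $0$ and capacity $1$. Let $G$ be the parallel composition of the necklace and the comb. The comb is EP, so $k(G)=k$.

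Let team $j$ use the costly edge of the $j$-th pair and the free edges of the other pairs. Every agent pays $1$, and the necklace is used to capacity. Suppose that some agents enter the comb, and let $(v_j,t)$ be the last exit in use. At most $j-i+1$ agents use the $i$-th spine edge, so the user of this exit pays at least $\sum_{i\le j}\gamma_i/(j-i+1)=1$. By Lemma~\ref{lem:saturated}, the profile is a SE, of cost $n$. Sending $r$ agents through the comb and the rest on the free edges of the necklace costs $\Gamma_r$. Lemma~\ref{lem:gamma} completes the proof.
\end{proof}

\section{Strong Price of Stability}
The upper bounds of Theorem~\ref{thm:main} apply to the SPoS as well. To show that they are nearly tight, we destroy the good equilibria in our examples. As in \cite{FG}, we do so with a game that has no SE, but we place it in series with the rest of the network, where its cost can be negligible.

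Let $F$ be the following rescaling of the EP example of \cite{FG}, with edges written as (cost, capacity):
\[
F=(10\epsilon,1)\ \parallel\ \Bigl((12\epsilon,2)\to\bigl((\epsilon,1)\parallel(5\epsilon,1)\bigr)\Bigr).
\]
Call its paths $T_1,T_2,T_3$, in the order written. Two agents in $F$ always have a profitable deviation inside $F$. From $(T_1,T_3)$ the second agent moves to $T_2$. From $(T_1,T_2)$ they move to $(T_2,T_3)$, reducing their payments from $(10\epsilon,13\epsilon)$ to $(7\epsilon,11\epsilon)$. From $(T_2,T_3)$ the second agent moves to $T_1$.

\begin{theorem}
For every $n\ge3$ there is an SP network $G$ with $\SPoS(G,n)=n$.
\end{theorem}
\begin{proof}
Let $F'=F\parallel(0,n-3)$, and let $K$ be the necklace from the proof of Theorem~\ref{thm:tight} with $n$ teams of size one. Take $G=(F'\to K)\parallel(1+11\epsilon,1)$. If all agents use $F'\to K$, each with her own costly edge of $K$, then this subnetwork is used to capacity and nobody pays more than $1+11\epsilon$. This is a SE by Lemma~\ref{lem:saturated}.

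In any SE the free edge of $F'$ is full. If the bypass were used, exactly two agents would therefore be in $F$, which is impossible. So every SE fills $K$ and costs at least $n$, while $\OPT\le1+O(\epsilon)$. Let $\epsilon\to0$. The upper bound is $H_{n,k}\le n$.
\end{proof}

\begin{theorem}
For all $2\le k<n$ there is an SP network $G$ with $k(G)=k$ and $\SPoS(G,n)>H_{n,k}-k-1$.
\end{theorem}
\begin{proof}
Let $K$ and $C$ be the necklace and the comb from the proof of Theorem~\ref{thm:tight} for $n-1$ agents, with $r=\lceil(n-1)/k\rceil$. Let $F''$ be the parallel composition of $(0,2)\to F$ and $r-1$ edges $(20\epsilon,1)$, where $\epsilon\le1/10$. Take
\[
G=K\parallel\bigl(F''\to(C\parallel(0,1))\bigr).
\]
The second operand has $w=2$, so $k(G)=k$.

Let $n-1$ agents use $K$ as before, and let the last agent use $T_1$ and the edge $(0,1)$. Nobody pays more than $1$, so no profitable deviation uses $C$. Any other deviation leaves $K$ full and one agent outside it, paying at least $10\epsilon$. The social cost then does not fall, and the payments of non-members do not change. So this profile is a SE.

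Suppose that a SE has at least two agents in $F''$. Exactly two of them are in $F$, since otherwise an agent on an edge of cost $20\epsilon$ could move into $F$ and pay at most $13\epsilon$ there. This is impossible. So every SE fills $K$ and costs at least $n-1$. On the other hand, $\OPT\le\Gamma_r+O(n\epsilon)$. As $\epsilon\to0$, our bound on the ratio tends to $(n-1)/\Gamma_r>H_{n-1,k}-k\ge H_{n,k}-k-1$.
\end{proof}

\section{Extension to Undirected Graphs}
In an undirected network, the load of an edge counts its users in both directions. The $s$-$t$ paths of an undirected SP network are exactly those of its natural orientation, so our results for SP networks hold unchanged. The non-SP case is different from the directed one, and also from the case of Nash equilibria \cite{FR}.

\begin{theorem}
Let $n\ge2$. An undirected network has finite $\SPoA(G,n)$ if and only if it is a series composition of SP networks and subdivided Braess graphs. A subdivided Braess graph has SPoA at most $32$. Hence the four growth rates of Corollary~\ref{cor:families} are the only ones for undirected networks too.
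\end{theorem}
\begin{proof}
Lemmas~\ref{lem:series} and~\ref{lem:trap} hold with the same proofs. So assume that $G$ is not SP and that no inner node lies on all $s$-$t$ paths. Let $Z$ be a Braess subnetwork of $G$.

Deleting one edge from each of the branches $s'a$, $ab$, $bt'$ splits $Z$ into two connected sides, containing $s$ and $t$. The same holds for the branches $s'b$, $ab$, $at'$. Any two nodes of $Z$ that are not in the same tail can be separated by such a triple. Indeed, if one of them is an inner node of a branch, we may cut this branch on either side of it. Otherwise, one kind of triple puts $b$ with the first tail and $a$ with the second, and the other kind does the opposite. If a path outside $Z$ joins two such nodes, then the separating triple and three $s$-$t$ paths of $Z$ form a trap. So if the SPoA is finite, every path outside $Z$ between nodes of $Z$ has both ends in one tail. Then $s'$ and $t'$ lie on all $s$-$t$ paths, so the tails are trivial and $G=Z$.

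It remains to bound the SPoA of $Z$, where we may treat each branch as an edge. Name the four paths $aa$, $ab$, $ba$, $bb$ after their first and last inner nodes, and let $n_{aa},n_{ab},n_{ba},n_{bb}$ count their users in a SE. Fix an optimum, and define $\delta$ and live edges as before. We use the following observation. Suppose that a dead edge $e$ has $N$ users, and that at least $N/4$ of them can move together from one path to another, leaving $e$ and joining only live edges. They save at least $p_e/N$ each and pay at most $4\OPT/N$ each for the new edges, so $p_e\le4\OPT$.

We first show that each of the four outer edges costs at most $4\OPT$ if it is used. By symmetry it suffices to consider $(s,a)$, and we may assume that it is dead. Then $(s,b)$ is live and has capacity at least $n$. Let $N=n_{aa}+n_{ab}$. If $n_{ab}\ge N/4$, the users of $ab$ can move to $bb$. Otherwise $\delta_{(a,b)}+\delta_{(b,t)}=n_{aa}-n_{ab}>N/2$, so $\lceil N/4\rceil$ users of $aa$ can move together to $ba$ or to $bb$. The observation applies in both cases.

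Finally, suppose that $(a,b)$ is dead and has $N=n_{ab}+n_{ba}>0$ users, where $n_{ab}\ge n_{ba}$ by symmetry. If $n_{ba}\le N/4$, then $\delta_{(a,t)}+\delta_{(s,b)}=n_{ab}-n_{ba}\ge N/2$. So $\lceil N/4\rceil$ users of $ab$ can move together to $aa$ or to $bb$, and $p_{(a,b)}\le4\OPT$. Otherwise every outer edge has more than $N/4$ users, each paying at most $16\OPT/N$ for it. A user of $ab$ and a user of $ba$ can trade their last edges. Both then avoid $(a,b)$, and no outer load changes. One of them does not gain, so $p_{(a,b)}/N\le16\OPT/N$. Altogether the SE costs at most $(4\cdot4+16)\OPT$.
\end{proof}

\end{document}
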